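\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
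\DeclareMathOperator{\Nm}{N}

\title{Siegel fields and relative discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebraic extension of $\Q$ is a Siegel field, in the sense of Gaudron and
R\'emond, if Siegel's lemma holds over it with constants depending only on the
dimension. We prove that, for any finite extension $L/F$ of subfields of
$\Qbar$, the root discriminant of $L/F$ is bounded by a fixed polynomial in
the two-dimensional Hermite constant of $L$. The bound depends neither on $F$
nor on $[L:F]$. We also prove that the Siegel property passes to subfields of
finite index. As an application, we determine the Siegel fields among the
Galois extensions of a number field in which each inertia group has finite
normal closure. The proof combines ramification, an interpolation determinant
and an entropy estimate.
\end{abstract}

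\maketitle

\section*{Introduction}

Siegel's lemma provides a non-zero vector of small height in a vector space
whose height is known. Over a number field, in the form given by E.~Bombieri
and J.~Vaaler \cite{BV}, the bound involves the root discriminant of the field.
D.~Roy and J.~Thunder showed that such a dependence is unavoidable \cite{RT95}.
They also proved that it disappears if the vector may have arbitrary algebraic
coordinates \cite{RT96}, a fact which follows from the work of S.~Zhang
\cite{Zhang} as well.

The fields lying between these two extremes were studied by \'E.~Gaudron and
G.~R\'emond \cite{GR}. To a field $K\subseteq\Qbar$ and an integer $n\geq1$ one
attaches a logarithmic Hermite constant $b_n(K)\in[0,+\infty]$, which measures
the loss in Siegel's lemma over $K$ in dimension $n$ (Definition
\ref{def:hermite}). The field $K$ is a \emph{Siegel field} if all these
constants are finite. Thus $\Qbar$ is a Siegel field. Gaudron and R\'emond
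showed that fields of bounded root discriminant, such as Hilbert class field
towers, are Siegel fields, and that so is every finite extension of a Siegel
field. In the other direction, they proved that a field of infinite degree
with the Northcott property is never a Siegel field. We refer to
\cite{Gaudron} for a survey.

The example of $\Qbar$ shows that the discriminants of the number fields
contained in $K$ do not obstruct Siegel's lemma over $K$. The obstruction
coming from the Northcott property, for its part, says nothing about fields
with infinitely many roots of unity. It is natural to look instead at the
subfields of finite \emph{index}.

Let $L/F$ be a finite extension of subfields of $\Qbar$. Write $L=F(\theta)$,
and let $k$ run through the number fields in $F$ which contain the
coefficients of the minimal polynomial of $\theta$ over $F$. The logarithmic
root discriminant of $L/F$ is
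\[
 \delta(L/F)=\inf_k\ \frac{\log \Nm(\D_{k(\theta)/k})}{[k(\theta):\Q]},
\]
where $\D$ denotes the different and $\Nm$ the absolute norm. The quotient
does not increase when $k$ is replaced by a larger field $k'$, because
$\OO_{k'}\otimes_{\OO_k}\OO_{k(\theta)}$ is an order in $k'(\theta)$. In
particular $\delta(L/F)$ does not depend on $\theta$, and it has its usual
meaning when $F$ is a number field.

\begin{problem}\label{pb}
Let $L$ be a Siegel field, and let $F$ vary among its subfields of finite
index. Is $\delta(L/F)$ bounded? Is $F$ a Siegel field?
\end{problem}

We have not found an answer to either question in the literature. The purpose
of this paper is to show that both answers are positive.

\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ such that
\[ \delta(L/F)\leq C\,\bigl(1+b_2(L)\bigr) \]
for every finite extension $L/F$ of subfields of $\Qbar$.
\end{theorem}

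\begin{theorem}\label{thm:descent}
Every subfield of finite index of a Siegel field is a Siegel field.
\end{theorem}

For $F=\Q$, Theorem \ref{thm:main} gives back the necessity of the
discriminant found by Roy and Thunder, with a much weaker constant. In that
case Minkowski's theorem yields an inequality in the opposite direction, so
the linear dependence on $b_2(L)$ cannot be improved.

What matters in Theorem \ref{thm:main} is its uniformity. Ramification is a
classical source of lower bounds for the Weil height $h$; see
\cite{Silverman,BZ,Widmer}. For instance, J.~Silverman's inequality gives
$\delta(L/F)\leq(2n-2)h(\alpha)+\log n$ if $\alpha$ generates an extension
$L/F$ of degree $n$. No bound of this kind, involving a single element, can be
independent of $n$, as the generator $\zeta_\ell$ of $\Q(\zeta_\ell)/\Q$
shows. We will use exponentially many elements at once.

\subsection*{Consequences of the main theorem}
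The first application concerns the absolute Siegel lemma. It says that the
discriminant of a number field cannot be removed from Siegel's lemma by
forming a compositum, unless the second field is allowed to ramify at primes
dividing that discriminant.

\begin{cor}\label{cor:absolute}
Let $k$ be a number field, and let $F/\Q$ be any algebraic extension which is
unramified at the primes that ramify in $k$. Then
$b_2(kF)\geq C^{-1}\delta(k/\Q)-1$.
\end{cor}

\begin{proof}
If $k'\subseteq F$ is a number field, then $k$ and $k'$ have coprime
discriminants. They are therefore linearly disjoint, and
$\OO_{kk'}=\OO_k\otimes\OO_{k'}$. Hence $\delta(kF/F)=\delta(k/\Q)$.
\end{proof}

Now let $L$ be a Galois extension of a number field $K$. For a prime $\p$ of
$K$, let $N_\p$ be the closed subgroup of $\Gal(L/K)$ generated by all the
inertia groups above $\p$.

\begin{cor}\label{cor:inertia}
If $N_\p$ is finite and non-trivial, then
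\[ b_2(L)\geq \frac{\log\Nm\p}{2C\,[K:\Q]}-1 . \]
If this happens for infinitely many $\p$, then $L$ is not a Siegel field.
\end{cor}

\begin{proof}
Let $F$ be the fixed field of $N_\p$, so that $L=F(\theta)$ is finite over $F$
and $F/K$ is unramified at $\p$. Let $k$ be a number field with
$K\subseteq k\subseteq F$, large enough for $k(\theta)/k$ to be Galois with
group $N_\p$. A prime $\mathfrak P$ of $k(\theta)$ above $\p$ has the same
ramification index $e\geq2$ over $k$ and over $K$. It divides
$\D_{k(\theta)/k}$ with multiplicity at least $e-1\geq e/2$. Thus $\p$ divides
$\D_{k(\theta)/k}^2$, and $\delta(L/F)\geq \log\Nm\p/(2[K:\Q])$. We conclude by
Theorem \ref{thm:main}.
\end{proof}

This gives a complete answer for the following class of extensions.

\begin{cor}\label{cor:classification}
Assume that $N_\p$ is finite for every $\p$. Then $L$ is a Siegel field if and
only if $L/K$ is ramified at finitely many primes only.
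\end{cor}

\begin{proof}
One direction is Corollary \ref{cor:inertia}. If only finitely many $N_\p$ are
non-trivial, they generate a finite normal subgroup. Then $L$ is a finite
extension of a field which is unramified over $K$ at all finite places, so the
number fields in $L$ have bounded root discriminant. By Proposition
\ref{prop:minkowski}, $L$ is a Siegel field.
\end{proof}

In Corollary \ref{cor:inertia} the primes $\p$ may be arbitrarily sparse, and
nothing is required at the other primes. Here are some examples.

\begin{cor}\label{cor:examples}
Let $K$ be a number field, $S$ an infinite set of rational primes, and
$\mathcal N$ the set of positive integers divisible by no $\ell^2$ with
$\ell\in S$. None of the following is a Siegel field:
\begin{itemize}
\item[a)] an abelian extension of $K$ in which infinitely many primes have
ramification index $e$ with $1<e<\infty$, for instance
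$K(\zeta_N : N\in\mathcal N)$;
\item[b)] $K(\gamma^{1/N},\zeta_N : \gamma\in\Gamma,\ N\in\mathcal N)$, where
$\Gamma\subseteq K^\times$ is finitely generated;
\item[c)] $K(A[N] : N\in\mathcal N)$, where $A\neq0$ is an abelian variety
over $K$.
\end{itemize}
\end{cor}

\begin{proof}
In case a) the group $N_\p$ is the inertia group itself. In cases b) and c),
let $\p$ lie above a large prime $\ell\in S$. The subfield obtained from the
integers $N$ prime to $\ell$ is unramified at $\p$ and has finite index, so
$N_\p$ is finite. It is non-trivial because the field contains $\zeta_\ell$;
in case c) this follows from the Weil pairing.
\end{proof}

\begin{remark}
Our results do not decide whether $\Q^{\mathrm{ab}}$ itself is a Siegel field,
a question which to our knowledge is open. All its inertia groups are
infinite, so Corollary \ref{cor:inertia} does not apply. It does apply as soon
as one omits the $\ell^2$-th roots of unity for an infinite set of primes
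$\ell$, however thin.
\end{remark}

\subsection*{Outline of the paper}
In Section \ref{sec:siegel} we show that every ad\`ele of a Siegel field is
close on average to an element of the field, and similarly for id\`eles of
norm one. Section \ref{sec:tensors} contains three lemmas on tensors and
entropy. In Section \ref{sec:det} we bound the discriminant of an extension of
degree $n$, assuming that it contains elements $\alpha$ of bounded height whose
conjugates $\alpha_1,\dots,\alpha_n$ give at least $2^{9n/10}$ linearly
independent tensors $\bigotimes_j(1,\alpha_j)$. In Section \ref{sec:proofs} we
produce such elements by approximating a random ad\`ele, which proves Theorem
\ref{thm:main}. We then deduce Theorem \ref{thm:descent} from the
approximation of id\`eles.

\subsection*{Notation}
The following conventions are in force.
\begin{itemize}
\item For a place $p\leq\infty$ of $\Q$, $\Omega_p$ is the set of embeddings
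$\sigma:\Qbar\to\overline{\Q_p}$, where $\overline{\Q_\infty}=\C$. It carries
the probability measure invariant under $\sigma\mapsto\sigma\tau$ for all
$\tau\in\Gal(\Qbar/\Q)$. The field $\overline{\Q_p}$ has its usual absolute
value.
\item An integral without a domain is taken over the disjoint union of all the
$\Omega_p$. Thus $h(\alpha)=\int\log^+|\sigma\alpha|\,d\sigma$, and the product
formula reads $\int\log|\sigma\alpha|\,d\sigma=0$ for $\alpha\neq0$.
\item $\A_K=K\otimes_\Q\A_\Q$ is the ring of ad\`eles of $K\subseteq\Qbar$. It
is the union of the ad\`ele rings of the number fields in $K$. For $x\in\A_K$
and $\sigma\in\Omega_p$, $x_\sigma\in\overline{\Q_p}$ is the image of $x$ under
$\sigma$ and the projection $\A_\Q\to\Q_p$.
\item $\|\cdot\|$ is the Euclidean norm on $\C^n$, and the maximum norm on
$\overline{\Q_p}^{\,n}$ for finite $p$.
\item $[n]=\{1,\dots,n\}$. Shannon entropy is denoted by $H$ and measured in
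bits, and $H_2(t)=-t\log_2t-(1-t)\log_2(1-t)$.
\end{itemize}

\section{Preliminary results on Siegel fields}\label{sec:siegel}

Let $K\subseteq\Qbar$. A matrix $A\in\GL_n(\A_K)$ defines a twisted height
\[ h_A(z)=\int\log\|A_\sigma\,\sigma(z)\|\,d\sigma
   \qquad (z\in K^n\setminus\{0\}), \]
which is invariant under multiplication of $z$ by $K^\times$. The pairs
$(K^n,A)$ are the rigid adelic spaces of \cite{GR,Gaudron}.

\begin{definition}\label{def:hermite}
We set
\[ b_n(K)=\sup_{A\in\GL_n(\A_K)}\ \inf_{z\in K^n\setminus\{0\}}
   \Bigl(h_A(z)-\frac1n\int\log|\det A_\sigma|\,d\sigma\Bigr), \]
and call $K$ a \emph{Siegel field} if $b_n(K)<\infty$ for every $n$.
\end{definition}

Taking $A=1$ shows that $b_n(K)\geq0$. The quantity $\exp(nb_n(K))$ is the
Hermite constant $c_{\mathrm I}(n,K)$ of \cite{Gaudron}, where the equivalent
formulation by successive minima can also be found. The adelic version of
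Minkowski's theorem takes the following form \cite{BV,GR}.

\begin{proposition}\label{prop:minkowski}
If every number field contained in $K$ has root discriminant at most $\Delta$,
then $b_n(K)\leq\frac12\log(n\Delta)$ for all $n$.
\end{proposition}

The next lemma turns the finiteness of $b_2(K)$ into two approximation
statements.

\begin{lemma}\label{lem:approx}
Let $T$ be a real number with $T>b_2(K)$.
\begin{itemize}
\item[a)] For every $x\in\A_K$ there is $\alpha\in K$ such that
\[ \int\log^+|\sigma\alpha-x_\sigma|\,d\sigma<2T. \]
\item[b)] For every $a\in\A_K^\times$ with $\int\log|a_\sigma|\,d\sigma=0$
there is $\alpha\in K^\times$ such that
\[ \int\log^+|\sigma\alpha/a_\sigma|\,d\sigma<2T+\log2. \]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho\in\A_\Q^\times$ be equal to $e^T$ at infinity and to $1$ elsewhere.
For $x$ and $a$ as in the statement, put
\[ A=\begin{pmatrix}\rho/a&-\rho x/a\\ 0&1/\rho\end{pmatrix}. \]
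Since $\det A=1/a$, there is a non-zero $z\in K^2$ with $h_A(z)<T$. As
$h_A(1,0)=T$, we may assume that $z=(\alpha,1)$. Bounding the norm from below
by the largest absolute value of a coordinate, we get
\begin{equation}\label{eq:approx}
 \int\log^+\Bigl|\rho_\sigma^2\,\frac{\sigma\alpha-x_\sigma}{a_\sigma}\Bigr|
 \,d\sigma<2T .
\end{equation}
Since $|\rho_\sigma|\geq1$, the choice $a=1$ gives a).

For b), let $x$ be equal to $a$ at infinity and to $0$ elsewhere. If $\alpha$
were zero, the integral in \eqref{eq:approx} would be exactly $2T$. Hence
$\alpha\neq0$. At the finite places the integrand is
$\log^+|\sigma\alpha/a_\sigma|$. At infinity it is at least
$\log^+|\sigma\alpha/a_\sigma-1|\geq\log^+|\sigma\alpha/a_\sigma|-\log2$.
\end{proof}

\section{Preliminaries on tensors and entropy}\label{sec:tensors}

We begin with a linear analogue of A.~Pajor's form of the Sauer--Shelah lemma
\cite{Pajor}; the induction is modelled on the combinatorial one. Put
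$V=\Qbar^2$. Given $J\subseteq[n]$, a choice of linear forms $\lambda_j$ on
$V$, for $j\notin J$, defines a contraction $V^{\otimes n}\to V^{\otimes J}$.
For a subspace $Y\subseteq V^{\otimes n}$, let $\cS(Y)$ be the family of sets
$J$ such that some contraction maps $Y$ onto $V^{\otimes J}$.

\begin{lemma}\label{lem:pajor}
We have $|\cS(Y)|\geq\dim Y$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Let $n\geq1$. For $t\in\Qbar$, let $Y_t$ be the image
of $Y$ under contraction of the last factor with a linear form whose kernel is
spanned by $(1,t)$, and let
\[ Z_t=\{y\in V^{\otimes(n-1)} : y\otimes(1,t)\in Y\}. \]
Then $\dim Y=\dim Y_t+\dim Z_t$ and $\cS(Y_t)\subseteq\cS(Y)$.

There are only finitely many families of subsets of $[n-1]$, so we can choose
$s\neq t$ with $\cS(Z_s)=\cS(Z_t)$. Let $J$ belong to this family.
Surjectivity is a Zariski open condition on the forms $\lambda_j$, hence a
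single contraction maps both $Z_s$ and $Z_t$ onto $V^{\otimes J}$. The image
of $Y$ under the same forms contains $V^{\otimes J}\otimes(1,s)$ and
$V^{\otimes J}\otimes(1,t)$. Thus $J\cup\{n\}\in\cS(Y)$. By induction,
\[ |\cS(Y)|\geq|\cS(Y_t)|+|\cS(Z_t)|\geq\dim Y. \qedhere \]
\end{proof}

We next show that a large family of sets of vertices of a regular weighted
graph has a member carrying a fixed proportion of the weight. The proof is an
instance of J.~Shearer's entropy inequality \cite{CGFS}. For the basic
properties of entropy we refer to \cite[Chapter 2]{CT}.

\begin{lemma}\label{lem:shearer}
Let $\kappa(i,j)=\kappa(j,i)\geq0$ be given for distinct $i,j\in[n]$, and
assume that $\sum_{j\neq i}\kappa(i,j)=d$ for every $i$. If $\cS$ is a family
of at least $2^{9n/10}$ subsets of $[n]$, then some $J\in\cS$ satisfies
\[ \sum_{i<j,\ i,j\in J}\kappa(i,j)\geq\frac{nd}{40}. \]
\end{lemma}

\begin{proof}
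We may assume that $d>0$. Choose $J$ uniformly in $\cS$, let $X_i$ be the
indicator of the event $i\in J$, and put
$e_i=H(X_i\mid X_1,\dots,X_{i-1})$. Then $\sum_ie_i=\log_2|\cS|$. Since
conditioning does not increase entropy, $H(X_i,X_j)\geq e_i+e_j$. Therefore
\[ \sum_{i<j}\kappa(i,j)H(X_i,X_j)\geq d\sum_ie_i\geq\frac{9nd}{10}. \]
Put $t_{ij}=\Prob(X_i=X_j=1)$. Then $H(X_i,X_j)\leq g(t_{ij})$, where
$g(t)=H_2(t)+(1-t)\log_23$. Let $\bar t$ be the mean of the $t_{ij}$ for the
weights $\kappa(i,j)$, $i<j$, whose sum is $nd/2$. As $g$ is concave, we get
$g(\bar t)\geq9/5$. But $g$ is increasing on $[0,1/4]$ and $g(1/20)<1.793$, so
$\bar t>1/20$. The expected value of the sum in the statement is
$\bar t\,nd/2$, and the lemma follows.
\end{proof}

The last lemma says that tensors which imitate a random pattern in most
coordinates span a large space. The argument is of the kind used to prove
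lower bounds for quantum encodings by A.~Holevo \cite{Holevo} and A.~Nayak
\cite{Nayak}. Put
\[ \Xi_1=\{0,1\}\subseteq\C,\qquad
   \Xi_2=\bigl\{(\xi,\bar\xi) : \xi\in\{0,1,-1,\sqrt{-1}\}\bigr\}\subseteq\C^2. \]
A \emph{random pattern} in $\C^n$ is a random vector $u$ of the following
form: the set $[n]$ is partitioned into blocks $B$ of size $1$ or $2$, and the
vectors $u_B=(u_j)_{j\in B}$ are independent and uniformly distributed in
$\Xi_{|B|}$, for some fixed ordering of each block. Note that $H(u)=n$.

\begin{lemma}\label{lem:rank}
There is an absolute constant $r\in(0,1)$ with the following property. Let $u$
be a random pattern and $z$ a random vector in $\C^n$, both defined on the
same finite probability space. If
\[ \sum_{j=1}^n\Prob(|z_j-u_j|>r)\leq\frac n{200}, \]
then the values of $\bigotimes_j(1,z_j)$ span a space of dimension at least
$2^{9n/10}$.
\end{lemma}

\begin{proof}
For a block $B$, the tensors $e_\eta=\bigotimes_{j\in B}(1,\eta_j)$, with
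$\eta\in\Xi_{|B|}$, form a basis of $(\C^2)^{\otimes B}$. For $|B|=2$ they are
the four vectors $(1,\xi,\bar\xi,|\xi|^2)$, whose independence is immediate.
We give $(\C^2)^{\otimes B}$ the Hermitian product for which this basis is
orthonormal, and $(\C^2)^{\otimes n}$ the tensor product of these structures.
The latter space then has an orthonormal basis $(e_\eta)$ indexed by the $2^n$
possible values $\eta$ of $u$.

Let $v_B$ be the tensor $\bigotimes_{j\in B}(1,z_j)$ divided by its norm, and
let $v=\bigotimes_Bv_B$. By continuity there is an absolute $r\in(0,1)$ such
that $|\langle v_B,e_{u_B}\rangle|^2\geq199/200$ whenever $|z_j-u_j|\leq r$
for all $j\in B$.

We introduce a new random variable $u'$. Conditionally on $(u,z)$, it takes
the value $\eta$ with probability
\[ |\langle v,e_\eta\rangle|^2=\prod_B|\langle v_B,e_{\eta_B}\rangle|^2 . \]
The numbers $p_B=\Prob(u'_B\neq u_B)$ satisfy
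\[ p_B\leq\frac1{200}+\sum_{j\in B}\Prob(|z_j-u_j|>r), \]
so that $\sum_Bp_B\leq n/100$. The function $f(t)=H_2(t)+t\log_23$ is concave,
vanishes at $0$ and increases on $[0,3/4]$. As there are at most $n$ blocks,
Fano's inequality gives
\[ H(u\mid u')\leq\sum_BH(u_B\mid u'_B)\leq\sum_Bf(p_B)
   \leq nf(1/100)<\frac n{10}. \]
The mutual information $I=H(u)-H(u\mid u')$ thus exceeds $9n/10$.

Let $Y$ be the span in the statement and $\pi$ the orthogonal projection onto
$Y$. The numbers $q(\eta)=\langle\pi e_\eta,\pi e_\eta\rangle/\dim Y$ add up
to $1$. Since $v$ is a unit vector in $Y$, we have
$|\langle v,e_\eta\rangle|^2\leq q(\eta)\dim Y$. The conditional law
$P(\,\cdot\mid u)$ of $u'$ therefore satisfies
$P(\eta\mid u)\leq q(\eta)\dim Y$. Writing $P$ for the law of $u'$ and using
the positivity of relative entropy, we obtain
\[ I=\Ex\log_2\frac{P(u'\mid u)}{P(u')}
    \leq\Ex\log_2\frac{P(u'\mid u)}{q(u')}\leq\log_2\dim Y. \qedhere \]
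\end{proof}

\section{The determinant estimate}\label{sec:det}

In this section $l/k$ is an extension of number fields of degree $n$, and
$\tau_1,\dots,\tau_n\in\Gal(\Qbar/k)$ restrict to the $n$ distinct
$k$-embeddings of $l$. Our aim is the following result.

\begin{proposition}\label{prop:det}
Let $X\subseteq l$ be a set of elements of height at most $M$. Assume that the
tensors $\bigotimes_{j=1}^n(1,\tau_j\alpha)$, for $\alpha\in X$, span a space
of dimension at least $2^{9n/10}$ over $\Qbar$. Then
\[ \delta(l/k)\leq160M+80\log2. \]
\end{proposition}

We first distribute the different among the pairs of embeddings. For a finite
prime $p$, an embedding $\sigma\in\Omega_p$ and $i\neq j$, put
\[ c_\sigma(i,j)=-\log\max_{y\in\OO_l}|\sigma\tau_iy-\sigma\tau_jy|\geq0,
 \qquad \kappa(i,j)=\sum_{p<\infty}\int_{\Omega_p}c_\sigma(i,j)\,d\sigma. \]

These numbers can be described locally. The embedding $\sigma$ induces a place
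$v$ of $k$, and we identify $k_v$ with the closure of $\sigma(k)$. Each
$\sigma\tau_j$ induces a place $w(j)$ of $l$ above $v$ and extends to
$l_{w(j)}$. For a given $w\mid v$, the indices $j$ with $w(j)=w$ yield each
$k_v$-embedding of $l_w$ exactly once. By \cite[Chapter III, \S6]{Serre} we
can write $\OO_w=\OO_v[t_w]$, and the different of $l_w/k_v$ is generated by
the value at $t_w$ of the derivative of its minimal polynomial. Let $t_j$ be
the image of $t_{w(j)}$ under $\sigma\tau_j$. Since $\OO_l$ is dense in
$\prod_{w\mid v}\OO_w$, we have
\begin{equation}\label{eq:contact}
 c_\sigma(i,j)=\begin{cases}-\log|t_i-t_j|&\text{if }w(i)=w(j),\\
 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:regular}
For every $i$ we have $\sum_{j\neq i}\kappa(i,j)=\delta(l/k)$.
\end{lemma}

\begin{proof}
By \eqref{eq:contact}, the sum $\sum_{j\neq i}c_\sigma(i,j)$ equals
$-\log|\sigma\tau_i(y)|$, where $y$ is a generator of $\D_{l/k}$ at $w(i)$.
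Integrating over the finite places gives $\log\Nm(\D_{l/k})/[l:\Q]$.
\end{proof}

The next lemma is proved with an interpolation determinant, in the spirit of
M.~Laurent's method \cite{Laurent}. Each pair of congruent embeddings makes a
quarter of the columns small.

\begin{lemma}\label{lem:det}
Let $J\subseteq[n]$ have $m$ elements, and let $X\subseteq l$ consist of
elements of height at most $M$. If the tensors
$\bigotimes_{j\in J}(1,\tau_j\alpha)$, for $\alpha\in X$, span $V^{\otimes J}$,
then
\[ \sum_{i<j,\ i,j\in J}\kappa(i,j)\leq m\,(4M+2\log2). \]
\end{lemma}

\begin{proof}
We may assume that $m\geq2$, and that $X$ has exactly $2^m$ elements whose
tensors form a basis. Then
\[ \Delta=\det\Bigl(\prod_{j\in S}\tau_j\alpha\Bigr)_{\alpha\in X,\ S\subseteq J} \]
is a non-zero algebraic number. For every $\sigma$ put
\[ \Lambda_\sigma=\sum_{\alpha\in X}\sum_{j\in J}\log^+|\sigma\tau_j\alpha|,
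 \qquad\text{so that}\qquad \int\Lambda_\sigma\,d\sigma\leq2^m mM. \]

If $\sigma\in\Omega_\infty$, the row indexed by $\alpha$ has Euclidean norm
$\prod_{j\in J}(1+|\sigma\tau_j\alpha|^2)^{1/2}$. Hadamard's inequality gives
\begin{equation}\label{eq:arch}
 \log|\sigma\Delta|\leq\Lambda_\sigma+2^{m-1}m\log2.
\end{equation}

Now let $\sigma\in\Omega_p$ with $p$ finite. For $\alpha\in X$ and $w\mid v$,
either $\alpha$ or its inverse lies in $\OO_w$. We can therefore write
$\alpha=P_{\alpha,w}(t_w)/Q_{\alpha,w}(t_w)$ in $l_w$, where the two
polynomials have coefficients in $\OO_v$ and one of them is $1$. In particular
\[ |Q_{\alpha,w(j)}(t_j)|^{-1}=\max(1,|\sigma\tau_j\alpha|). \]
Let $(U_j)_{j\in J}$ be indeterminates, and consider the polynomial
\[ D=\det\Bigl(\prod_{j\in S}P_{\alpha,w(j)}(U_j)
   \prod_{j\in J\setminus S}Q_{\alpha,w(j)}(U_j)\Bigr)_{\alpha\in X,\ S\subseteq J} \]
in $\OO_v[U_j : j\in J]$. Clearing denominators in each row, we find
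\[ \log|\sigma\Delta|=\Lambda_\sigma+\log|D((t_j)_{j\in J})|. \]

Let $i\neq j$ be elements of $J$ with $w(i)=w(j)$. For each
$S\subseteq J\setminus\{i,j\}$, the columns indexed by $S\cup\{i\}$ and
$S\cup\{j\}$ coincide when $U_i=U_j$. Subtracting the second from the first
produces $2^{m-2}$ columns divisible by $U_i-U_j$. Hence $(U_i-U_j)^{2^{m-2}}$
divides $D$. The polynomials $U_i-U_j$, for $i<j$, are pairwise non-associated
primes of the factorial ring $\OO_v[U_j : j\in J]$, so the product of all
these powers divides $D$. As the $t_j$ are integral, \eqref{eq:contact} yields
\begin{equation}\label{eq:finite}
 \log|\sigma\Delta|\leq\Lambda_\sigma-2^{m-2}\sum_{i<j,\ i,j\in J}c_\sigma(i,j).
\end{equation}

We integrate \eqref{eq:arch} and \eqref{eq:finite}. By the product formula,
\[ 0\leq2^mmM+2^{m-1}m\log2-2^{m-2}\sum_{i<j,\ i,j\in J}\kappa(i,j), \]
which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
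Let $Y\subseteq V^{\otimes n}$ be the span in the statement. By Lemma
\ref{lem:pajor}, the family $\cS(Y)$ has at least $2^{9n/10}$ members. Lemmas
\ref{lem:shearer} and \ref{lem:regular} provide $J\in\cS(Y)$ with
\[ \sum_{i<j,\ i,j\in J}\kappa(i,j)\geq\frac{n\,\delta(l/k)}{40}. \]
Any contraction sends $\bigotimes_{j=1}^n(1,\tau_j\alpha)$ to a scalar multiple
of $\bigotimes_{j\in J}(1,\tau_j\alpha)$. Since $J\in\cS(Y)$, the latter
tensors span $V^{\otimes J}$. Lemma \ref{lem:det} now gives
$n\,\delta(l/k)/40\leq n(4M+2\log2)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $b_2(L)$ is finite. With $r$ as in Lemma \ref{lem:rank}, put
\[ T=1+b_2(L),\qquad R=e^{400T}/r. \]
Let $n=[L:F]$, and let $\tau_1,\dots,\tau_n\in\Gal(\Qbar/F)$ restrict to the
distinct $F$-embeddings of $L$. Write $L=F(\theta)$. Let $k_0\subseteq F$ be a
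number field containing the coefficients of the minimal polynomial of
$\theta$, and put $l_0=k_0(\theta)$, so that $[l_0:k_0]=n$.

For each archimedean place $w$ of $l_0$ we identify the completion with
$\mathbb R$ or $\C$, and we choose an element $\xi_w$ of it at random. It is
uniform in $\{0,1,-1,\sqrt{-1}\}$ if $w$ is a complex place above a real place
of $k_0$, and uniform in $\{0,1\}$ otherwise. These choices are independent.
Let $x(\xi)\in\A_{l_0}$ have component $R\xi_w$ at each archimedean place $w$,
and $0$ at the finite places.

For each of the finitely many values of $\xi=(\xi_w)_w$, Lemma
\ref{lem:approx} a) provides $\alpha_\xi\in L$ with
\begin{equation}\label{eq:close}
 \int\log^+|\sigma\alpha_\xi-x(\xi)_\sigma|\,d\sigma<2T.
\end{equation}
Since $|x(\xi)_\sigma|\leq R$ at infinity, it follows that
\begin{equation}\label{eq:height}
 h(\alpha_\xi)\leq2T+\log(2R)=402\,T+\log(2/r).
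\end{equation}

As $\log(rR)=400T$, inequality \eqref{eq:close} also shows that, for each
$\xi$, the set of $\sigma\in\Omega_\infty$ with
$|\sigma\alpha_\xi-x(\xi)_\sigma|>rR$ has measure at most $1/200$. The measure
is invariant under $\sigma\mapsto\sigma\tau_j$. Averaging over $\xi$ and
summing over $j$, we find an embedding $\sigma\in\Omega_\infty$ such that
\[ \sum_{j=1}^n\Prob\bigl(|\sigma\tau_j\alpha_\xi-x(\xi)_{\sigma\tau_j}|>rR\bigr)
   \leq\frac n{200}. \]

For this $\sigma$, put $u_j=x(\xi)_{\sigma\tau_j}/R$ and
$z_j=\sigma\tau_j(\alpha_\xi)/R$. The restrictions of the $\sigma\tau_j$ to
$l_0$ are the $n$ extensions of $\sigma|_{k_0}$. We group the indices $j$
according to the place of $l_0$ which they induce. A complex place above a
real place gives a block of two complex conjugate embeddings, and any other
place gives a block of size one. Thus $u$ is a random pattern, and Lemma
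\ref{lem:rank} applies to $u$ and $z$. Neither applying $\sigma$ nor rescaling
the second coordinate in each factor changes the rank of a family of tensors.
Consequently the tensors $\bigotimes_j(1,\tau_j\alpha_\xi)$ span a space of
dimension at least $2^{9n/10}$ over $\Qbar$.

Finally, choose a number field $k$ with $k_0\subseteq k\subseteq F$ such that
$l=k(\theta)$ contains all the $\alpha_\xi$. Then $[l:k]=n$, and Proposition
\ref{prop:det} together with \eqref{eq:height} gives
\[ \delta(L/F)\leq\delta(l/k)\leq160\bigl(402\,T+\log(2/r)\bigr)+80\log2. \]
Since $T\geq1$ and $r$ is an absolute constant, the right-hand side is at most
$CT$ for an absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $L$ be a Siegel field and $F$ a subfield of finite index $m$. Let
$\tau_1,\dots,\tau_m\in\Gal(\Qbar/F)$ restrict to the distinct $F$-embeddings
of $L$. Fix a basis of $L/F$, and let $M$ bound the heights of its elements.
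Given $n\geq1$, put $T=1+b_2(L)$ and $B=1+b_n(L)$.

Let $A\in\GL_n(\A_F)$. Multiplying $A$ by a positive real number at infinity
does not change the expression in Definition \ref{def:hermite}, so we may
assume that $\int\log|\det A_\sigma|\,d\sigma=0$. There is then a non-zero
$z\in L^n$ with $h_A(z)\leq B$.

Let $l\subseteq L$ be a number field over which $A$ and $z$ are defined. At
each place $w$ of $l$, the norm of $A_wz$ lies in $|l_w^\times|$, and it equals
$1$ for almost all $w$. Hence there is $a\in\A_l^\times$ such that
\[ |a_\sigma|\,\|A_\sigma\sigma(z)\|=
   \begin{cases}e^{h_A(z)}&\text{if }\sigma\in\Omega_\infty,\\
   1&\text{otherwise.}\end{cases} \]
We have $\int\log|a_\sigma|\,d\sigma=0$. Take $\alpha\in L^\times$ as in Lemma
\ref{lem:approx} b), and put $z'=\alpha z$. Then
\begin{equation}\label{eq:vector}
 \int\log^+\|A_\sigma\sigma(z')\|\,d\sigma\leq B+2T+\log2.
\end{equation}
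Unlike a bound for $h_A$, a bound of this form behaves well under addition of
vectors.

The trace form of $L/F$ is non-degenerate. Some element $\omega$ of our basis
therefore gives a non-zero vector
\[ y=\Tr_{L/F}(\omega z')=\sum_{j=1}^m\tau_j(\omega z')\in F^n. \]
Since $A$ is defined over $F$, we have $A_\sigma=A_{\sigma\tau_j}$ for all $j$.
Setting $\varepsilon_\sigma=1$ at infinity and $\varepsilon_\sigma=0$
elsewhere, we get
\[ \log\|A_\sigma\sigma(y)\|\leq\varepsilon_\sigma\log m+
 \sum_{j=1}^m\Bigl(\log^+|\sigma\tau_j\omega|
 +\log^+\|A_{\sigma\tau_j}\,\sigma\tau_j(z')\|\Bigr). \]
By \eqref{eq:vector} and the invariance of the measure,
\[ h_A(y)\leq\log m+m\,(M+B+2T+\log2). \]
This bound does not depend on $A$. Hence $b_n(F)$ is finite for every $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} E.~Bombieri and J.~Vaaler, \emph{On Siegel's lemma},
Invent. Math. \textbf{73} (1983), 11--32.

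\bibitem{BZ} E.~Bombieri and U.~Zannier, \emph{A note on heights in certain
infinite extensions of $\Q$}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.
\textbf{12} (2001), 5--14.

\bibitem{CGFS} F.~Chung, R.~Graham, P.~Frankl and J.~Shearer, \emph{Some
intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A
\textbf{43} (1986), 23--37.

\bibitem{CT} T.~Cover and J.~Thomas, \emph{Elements of information theory},
second edition, Wiley, 2006.

\bibitem{Gaudron} \'E.~Gaudron, \emph{Minima and slopes of rigid adelic
spaces}, in: Arakelov geometry and Diophantine applications, Lecture Notes in
Math. 2276, Springer, 2021.

\bibitem{GR} \'E.~Gaudron and G.~R\'emond, \emph{Corps de Siegel},
J. Reine Angew. Math. \textbf{726} (2017), 187--247.

\bibitem{Holevo} A.~Holevo, \emph{Bounds for the quantity of information
transmitted by a quantum communication channel}, Problems Inform. Transmission
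\textbf{9} (1973), 177--183.

\bibitem{Laurent} M.~Laurent, \emph{Linear forms in two logarithms and
interpolation determinants}, Acta Arith. \textbf{66} (1994), 181--199.

\bibitem{Nayak} A.~Nayak, \emph{Optimal lower bounds for quantum automata and
random access codes}, 40th Annual Symposium on Foundations of Computer Science,
IEEE, 1999, 369--376.

\bibitem{Pajor} A.~Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach},
Travaux en Cours 16, Hermann, 1985.

\bibitem{RT95} D.~Roy and J.~Thunder, \emph{A note on Siegel's lemma over
number fields}, Monatsh. Math. \textbf{120} (1995), 307--318.

\bibitem{RT96} D.~Roy and J.~Thunder, \emph{An absolute Siegel's lemma},
J. Reine Angew. Math. \textbf{476} (1996), 1--26.

\bibitem{Serre} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. 67,
Springer, 1979.

\bibitem{Silverman} J.~Silverman, \emph{Lower bounds for height functions},
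Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem{Widmer} M.~Widmer, \emph{On certain infinite extensions of the
rationals with Northcott property}, Monatsh. Math. \textbf{162} (2011),
341--353.

\bibitem{Zhang} S.~Zhang, \emph{Positive line bundles on arithmetic varieties},
J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}

\end{document}
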